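\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Hot spots at exponential times\\ in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it We prove a hot spots theorem that holds on every time scale and needs no convexity. In any simply connected planar domain, the density of reflecting Brownian motion at an independent exponential time has no critical points, whatever the rate and the starting point. The same holds for the probability of surviving past such a time when the motion is killed on a straight or concave curve and reflected on an arbitrary smooth one. We also show that in a smooth simply connected domain the mean lifetime of conditioned Brownian motion is maximal only when both endpoints lie on the boundary.}
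\end{abstract}

\section{Introduction}

Rauch's hot spots conjecture predicts that the extreme temperatures of an insulated body eventually move to its boundary. In spectral terms, a first nonconstant Neumann eigenfunction should have no interior extremum. Special classes of planar domains were treated in \cite{BB}, \cite{JN}, \cite{Pa}, \cite{AB} and \cite{JM}. The conjecture fails for some planar domains with holes \cite{BW}, \cite{Bu} and for some convex domains of high dimension \cite{dD}. For smooth simply connected planar domains it was recently proved by OpenAI \cite{OAI}, in the strong form that the eigenfunction has no interior critical point. See \cite{B1} for an exposition and \cite{B2}, \cite{Li} for less regular domains.

That theorem describes the limit of infinite time. The probabilistic work of Pascu \cite{Pa}, Ba\~nuelos and Pang \cite{BP}, and Ba\~nuelos, Pang and Pascu \cite{BPP} also describes finite times. These authors consider a domain bounded by two curves, with Brownian motion reflected on one and killed on the other. Under conditions on the curves, they show that the survival probability increases along a family of lines running to the reflecting curve. Their conditions include convexity of the domain, which the scaling coupling behind the proofs requires. In \cite{BPP} they ask which pairs of curves have the hot spots property for the ground state. Now that convexity is known to be irrelevant for the Neumann eigenfunction, one is led to a finite-time companion of their question.
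\vskip2mm

\noindent\textbf{Question.} \textit{Does the hot spots property hold on finite time scales in simply connected domains that are not convex?}
\vskip2mm

We show that it does when the process is observed at an independent exponential time $e_\lambda$ of any rate $\lambda>0$. Throughout, Brownian motion has generator $\Delta$, $n$ is the outward unit normal, and the curvature $\kappa$ of a boundary is positive for a disk. ``Smooth'' means $C^\infty$.

For a planar domain $D$, let $R_\lambda(z,\xi)$ and $G_\lambda(z,\xi)$ be the Green functions of $\lambda-\Delta$ with Neumann and Dirichlet conditions. The Neumann condition is defined by the form domain $H^1(D)$. Thus $\lambda R_\lambda(\cdot,\xi)$ is the density at time $e_\lambda$ of reflecting Brownian motion started at $\xi$. It is the temperature produced by a unit of heat placed at $\xi$, averaged over times of order $1/\lambda$. Since $\Delta R_\lambda>0$ away from $\xi$, the maximum principle does not exclude interior cold spots.

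\begin{thm}\label{main}
Let $D\neq\mathbb C$ be a simply connected planar domain, let $\xi\in D$ and let $\lambda>0$. Put $R=R_\lambda(\cdot,\xi)$ and $\psi=G_\lambda(\cdot,\xi)$. Then, in $D\setminus\{\xi\}$,
\begin{equation}\label{key}
2\,\nabla\log R\cdot\nabla\log\psi\ \ge\ \lambda+|\nabla\log R|^2 .
\end{equation}
In particular $R$ has no critical points, and so no interior local minimum. If $D$ is bounded and smooth, the same holds when the Neumann condition is replaced by $\partial_nR+\alpha R=0$, for any smooth killing rate $\alpha\ge0$ on $\partial D$.
\end{thm}

The next theorem concerns the process of \cite{BPP}. Let $D$ be bounded, with boundary made of two smooth simple curves $\gamma_1$ and $\gamma_2$. We allow two configurations: two arcs that form a Jordan curve and meet at interior angles in $(0,2\pi)$, or two disjoint closed curves. Let $\tau$ be the lifetime of Brownian motion reflected on $\gamma_1$ and killed on $\gamma_2$, and set
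\begin{equation}\label{Rpsi}
R(z)=E^z[e^{-\lambda\tau}],\qquad
\psi(z)=E^z[e^{-\lambda\tau};\ \gamma_1\text{ is not hit before }\tau].
\end{equation}
Then $P^z\{\tau>e_\lambda\}=1-R(z)$.

\begin{thm}\label{mixed}
Suppose that $\gamma_2$ is straight or concave, that is, $\kappa\le0$ on $\gamma_2$. Then (\ref{key}) holds in $D$ for every $\lambda>0$. The functions $P^z\{\tau>e_\lambda\}$ and $E^z\tau$ have no critical points in $D$, and all their maximum points lie on $\gamma_1$.
\end{thm}

No geometric condition is placed on the reflecting curve. For example, $\gamma_2$ may bound a convex trap inside a smooth simply connected container of any shape. By (\ref{key}), $R$ is strictly monotone along the gradient lines of $\psi$. These take the place of the hyperbolic lines of \cite{Pa} and \cite{BPP}.

Our third theorem is about conditioned Brownian motion. Let $D$ be simply connected and of finite area. Let $h$ be either $G_0(\cdot,\xi)$ with $\xi\in D$, or the Martin kernel at a prime end $\xi$. Write $E^z_\xi$ for the expectation of the Doob $h$-transform started at $z$. This process converges to $\xi$ at its lifetime $\tau$. The gradient lines of $h$ are the hyperbolic geodesics of $D$ that issue from $\xi$.

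\begin{thm}\label{cond}
The following hold in $D\setminus\{\xi\}$.
\begin{enumerate}
\item[(i)] The mean lifetime $m(z)=E^z_\xi\tau$ satisfies $\nabla m\cdot\nabla\log h\le-1/4$.
\item[(ii)] Let $w(z)=E^z_\xi[e^{\mu\tau}]$, where $\mu>0$ is such that $w$ is locally bounded. Alternatively let $w=\varphi/h$, where $\varphi>0$ is the Dirichlet ground state and $\mu$ is its eigenvalue. Then $\nabla\log w\cdot\nabla\log h\le-\mu/4$.
\item[(iii)] If $\xi\in D$ and $\lambda>0$, then $E^z_\xi[e^{-\lambda\tau}]$ has no critical points.
\end{enumerate}
In particular, the functions in (i) and (ii) increase strictly along every hyperbolic geodesic issuing from $\xi$.
\end{thm}

\begin{corollary}\label{life}
Let $D$ be bounded, smooth and simply connected. Then every maximum point of $(z,\xi)\mapsto E^z_\xi\tau$ on $\overline D\times\overline D$ belongs to $\partial D\times\partial D$.
\end{corollary}

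When one endpoint is already on the boundary, Griffin, McConnell and Verchota \cite{GMV} showed that the mean lifetime is maximized by moving the other one to the boundary. Dall'Acqua, Grunau and Sweers \cite{DGS} handled two interior endpoints in the disk. Erven and Sweers \cite{ES} showed that the statement fails in some multiply connected domains. To our knowledge the general simply connected case was open.

The proof in \cite{OAI} rests on an inequality for the Green kernel of $-\Delta-q$ with $q\ge0$. Here $q=-\lambda$ has the opposite sign, and we use a different method. We first prove that $|\nabla\log\psi|^2>\lambda$; this is the only place where the topology of $D$ enters. We then show that $R/\psi$ obeys a Schwarz lemma in the conformal metric $(|\nabla\log\psi|^2-\lambda)|dz|^2$. The approach belongs to the tradition of Ahlfors' lemma \cite{Ah}, of the gradient estimates of Cheng--Yau \cite{CY} and Modica \cite{Mo}, and of the $P$-functions described in \cite{Sp}. We are not aware of earlier versions of the particular inequalities proved below.

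Our results concern exponential times. We do not prove Theorem \ref{mixed} at a fixed time, nor do we treat the mixed ground state. Theorem \ref{mixed} therefore does not contain the theorem of \cite{BPP}, which holds at fixed times and allows certain convex killing curves.

\section{Preliminary Results}

We write $\partial=\frac12(\partial_x-i\partial_y)$, so that $\Delta=4\partial\dbar$. For real functions, $\nabla a\cdot\nabla c=4\re(\partial a\,\dbar c)$. In the first four results of this section, $\psi$ is a positive solution of $\Delta\psi=\lambda\psi$ with $\lambda>0$, and
\[
b=\nabla\log\psi,\qquad E=|b|^2,\qquad T=E-\lambda=-\Delta\log\psi .
\]

\begin{lemma}\label{ident}
Wherever $E>0$,
\begin{equation}\label{eqE}
\Delta\log E+\frac{2\lambda}{E}\,b\cdot\nabla\log E=\frac{2(E-\lambda)^2}{E}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\partial\log\psi$. Then $E=4|g|^2$ and $\dbar g=(\lambda-E)/4$, so $\dbar g/g=(\lambda/E-1)\overline g$. Hence
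\[
\Delta\log E=8\re\partial\big(\dbar g/g\big)=2\operatorname{div}\big((\lambda/E-1)\,b\big).
\]
Expand the divergence and use $\operatorname{div}b=\lambda-E$.
\end{proof}

Let $D\ne\mathbb C$ be simply connected and let $\xi\in D$. The function $\rho=|\nabla\log G_0(\cdot,\xi)|$ is the density of the hyperbolic metric of $D\setminus\{\xi\}$, normalized by $\Delta\log\rho=\rho^2$. Indeed, by conformal invariance it suffices to check this for the unit disk with $\xi=0$, where $\rho^{-1}=|z|\log(1/|z|)$.

\begin{proposition}\label{green}
If $\psi=G_\lambda(\cdot,\xi)$, then in $D\setminus\{\xi\}$
\begin{equation}\label{lower}
|\nabla\log\psi|^2\ \ge\ \frac{\lambda}{1-e^{-\lambda/\rho^2}}\ >\ \max\{\lambda,\rho^2\}.
\end{equation}
\end{proposition}

\begin{proof}
The second inequality is elementary. For the first, let $F$ map the unit disk conformally onto $D$ with $F(0)=\xi$, and put $D_r=F(\{|z|<r\})$. As $r\uparrow1$, the Green functions of $D_r$ increase to those of $D$, and their derivatives converge locally uniformly away from $\xi$. We may therefore assume that $D$ is bounded and smooth.

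Fix $\theta\in(0,1)$, and let $\lambda$ vary in an interval $[0,\Lambda]$. Put
\[
x=\frac{\lambda}{\theta\rho^2},\qquad E_*=\frac{\lambda}{1-e^{-x}},
\]
with $E_*=\theta\rho^2$ when $\lambda=0$. The ratio $E/E_*$ is continuous in $(\lambda,z)$, and it equals $1/\theta$ when $\lambda=0$.

We claim that this ratio tends to $1/\theta$, uniformly in $\lambda$, as $z$ tends to $\xi$ or to $\partial D$. The difference $G_\lambda(\cdot,\xi)-G_0(\cdot,\xi)$ belongs to $C^1(\overline D)$ and depends continuously on $\lambda$ in that space. This gives $E/\rho^2\to1$ at $\xi$. Together with Hopf's lemma it gives $E\operatorname{dist}(z,\partial D)^2\to1$ at $\partial D$, and hence $E/\rho^2\to1$ there too. In both cases $\rho\to\infty$, so $E_*/\rho^2\to\theta$. This proves the claim.

Suppose that $E\le E_*$ for some $\lambda$ and $z$. By the claim there is a least such $\lambda$, and it is positive. For this $\lambda$ we have $E\ge E_*$ everywhere, with equality at some point $z_0\in D\setminus\{\xi\}$.

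Regard $\log E_*$ as a function of $s=\log\rho^2$. Since $dx/ds=-x$, its first two derivatives are
\[
B=\frac{x}{e^x-1}\qquad\text{and}\qquad B(B+x-1)\ge\frac{Bx}{2}.
\]
The inequality holds because $B+\frac x2=\frac x2\coth\frac x2\ge1$. Also $\Delta s=2\rho^2$. At $z_0$ we therefore have $\nabla\log E=B\nabla s$ and
\begin{equation}\label{touch}
\Delta\log E\ \ge\ 2B\rho^2+\frac{Bx}{2}|\nabla s|^2 .
\end{equation}
On the other hand, (\ref{eqE}) gives, at $z_0$,
\[
\Delta\log E\le\frac{2(E-\lambda)^2}{E}+\frac{2\lambda B}{\sqrt E}|\nabla s|
\le\frac{2(E-\lambda)^2}{E}+\frac{2\lambda^2B}{xE}+\frac{Bx}{2}|\nabla s|^2 .
\]
At this point $E-\lambda=\lambda B/x$. The first two terms on the right thus add up to $2\lambda B/x=2\theta B\rho^2$, which contradicts (\ref{touch}). Hence $E>E_*$ everywhere. Let $\theta\uparrow1$.
\end{proof}

We next prove the bound $E>\lambda$ in the setting of Theorem \ref{mixed}. The functions (\ref{Rpsi}) are the bounded solutions of $\Delta u=\lambda u$ with
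\[
R=\psi=1\ \text{ on }\gamma_2,\qquad \partial_nR=0\ \text{ and }\ \psi=0\ \text{ on }\gamma_1 .
\]
They are smooth up to the boundary away from the corners, and $0<\psi\le R\le1$ in $D$. From here on the corners are not counted as points of $\gamma_1$ or $\gamma_2$.

To control the corners, let $f$ map the strip $S=\{0<\im\zeta<1\}$ conformally onto $D$, sending the lower edge to $\gamma_1$ and the upper edge to $\gamma_2$. Put $q=|f'|^2$, $\widetilde\psi=\psi\circ f$ and $\widetilde R=R\circ f$. At a corner of positive angle between smooth arcs, the derivative of the conformal map has power behavior \cite[Theorem 3.9]{Po}. This gives $q(\zeta)\le Ce^{-c|\re\zeta|}$ on $\overline S$.

The functions $\im\zeta-\widetilde\psi$ and $1-\widetilde R$ are the Green potentials in $S$ of $\lambda q\widetilde\psi$ and $\lambda q\widetilde R$. The first has Dirichlet conditions on both edges, and the second has a Neumann condition on the lower edge. Both kernels and their gradients are bounded by $Ce^{-c|\zeta-\zeta'|}/|\zeta-\zeta'|$. Therefore, as $|\re\zeta|\to\infty$,
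\begin{equation}\label{ends}
q\to0,\qquad \nabla\widetilde\psi\to(0,1),\qquad \widetilde R\to1,\qquad\nabla\widetilde R\to0,
\end{equation}
uniformly for $\lambda$ in bounded sets. The maximum principle and the same kernel bounds show that $\widetilde\psi$ depends continuously on $\lambda\ge0$ in $C^1(\overline S)$.

If $\gamma_1$ and $\gamma_2$ are closed curves, we take $f$ to be the covering map instead. All these functions are then periodic, and periodicity replaces (\ref{ends}) in the compactness arguments below.

\begin{proposition}\label{arc}
Under the hypothesis of Theorem \ref{mixed}, $E>\lambda$ on $D\cup\gamma_2$.
\end{proposition}

\begin{proof}
On $\gamma_2$ the function $\psi$ equals its maximum, so $b=\sqrt E\,n$ there. For a function that is constant on $\gamma_2$, the Laplacian on $\gamma_2$ is $\partial_{nn}+\kappa\partial_n$. Applying this to $\log\psi$ gives
\begin{equation}\label{dnE}
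\partial_nE=-2\sqrt E\,\big(T+\kappa\sqrt E\big)\qquad\text{on }\gamma_2 .
\end{equation}

Consider $|\nabla\widetilde\psi|^2-\lambda q\widetilde\psi^2$ on $\overline S$. Off the lower edge it has the sign of $T\circ f$, and on the lower edge it is positive by Hopf's lemma. It is identically $1$ when $\lambda=0$, and it tends to $1$ at the ends of $S$. If the proposition fails, there is thus a first $\lambda>0$ for which $E\ge\lambda$ on $D\cup\gamma_2$ with equality somewhere.

For this $\lambda$ put $\ell=\log(E/\lambda)\ge0$. By (\ref{eqE}),
\[
\Delta\ell+\frac{2\lambda}{E}\,b\cdot\nabla\ell-c\,\ell=0,
\]
where $c\ge0$ and all coefficients are locally bounded on $D\cup\gamma_2$. Since $\ell\to\infty$ at $\gamma_1$, the strong maximum principle gives $\ell>0$ in $D$. At a zero of $\ell$ on $\gamma_2$, Hopf's lemma gives $\partial_nE<0$. But (\ref{dnE}) gives $\partial_nE=-2\kappa\lambda\ge0$ at such a point, a contradiction.
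\end{proof}

The following maximum principle is the main step. It is local, and involves neither boundary conditions nor topology.

\begin{thm}\label{schwarz}
Let $R$ and $\psi$ be positive solutions of $\Delta u=\lambda u$ in a planar domain, where $\lambda>0$, and assume that $T=|\nabla\log\psi|^2-\lambda>0$. Put
\[
v=\frac R\psi,\qquad W=\frac{|\nabla v|}{\sqrt T},\qquad \Phi=W-v .
\]
On the set where $\nabla v\neq0$ there is a smooth vector field $X$ such that $\Delta\Phi+X\cdot\nabla\Phi\ge0$. Consequently, if $\Phi$ attains a positive maximum in the domain, then it is constant.
\end{thm}

\begin{proof}
Put $g=\partial\log\psi$, $p=\partial v$, $k=\lambda/4$ and $t=|g|^2-k=T/4$. Then $W=|p|/\sqrt t$. The equations $\Delta\log\psi=-T$ and $\Delta v+2b\cdot\nabla v=0$ read
\begin{equation}\label{dbars}
\dbar g=\partial\overline g=-t,\qquad \dbar p=\partial\overline p=-(g\overline p+\overline gp).
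\end{equation}
Where $p\ne0$, define
\[
\sigma=\partial\log t,\qquad\omega=\overline p/p,\qquad c=\re(g\overline p)/|p| .
\]
We note that
\begin{equation}\label{alg}
\re(\omega g^2)=2c^2-|g|^2,\qquad|\overline g+\omega g|^2=4c^2 .
\end{equation}

We first compute $\partial\dbar\log t$. From $\partial t=\overline g\,\partial g-tg$ we get
\begin{equation}\label{dg}
\partial g=\frac{t}{|g|^2}\,g(\sigma+g).
\end{equation}
A second differentiation gives $\partial\dbar t=|\partial g|^2+t^2-2t\re(\overline g\sigma)$. Substituting (\ref{dg}) and using $1-t/|g|^2=k/|g|^2$, we obtain
\begin{equation}\label{logt}
\partial\dbar\log t=2t-\frac{k}{|g|^2}\Big(|\sigma|^2+2\re(\overline g\sigma)\Big).
\end{equation}

Next we compute $\partial\dbar\log|p|$. By (\ref{dbars}), $\dbar p/p=-\overline g-\omega g$, and so
\[
\partial\dbar\log|p|=\re\partial(\dbar p/p)=t-\re(\omega\,\partial g)-\re(g\,\partial\omega).
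\]
Since $\partial\log|p|^2=\sigma+2\partial W/W$, we have
\[
\partial\omega=\omega\Big(\frac{2\,\partial\overline p}{\overline p}-\partial\log|p|^2\Big)
=-2\omega g-2\overline g-\omega\Big(\sigma+\frac{2\,\partial W}{W}\Big).
\]
Together with (\ref{alg}) and (\ref{dg}), this gives
\begin{equation}\label{logp}
\partial\dbar\log|p|=2t+2c^2+\frac{k}{|g|^2}\Big(2c^2+\re(\omega g\sigma)\Big)+\frac{2\re(\omega g\,\partial W)}{W}.
\end{equation}

Now subtract one half of (\ref{logt}) from (\ref{logp}). By (\ref{alg}), the terms that contain $k$ form a square:
\[
\partial\dbar\log W=t+2c^2+\frac{k}{2|g|^2}\,\big|\overline\sigma+\overline g+\omega g\big|^2+\frac{2\re(\omega g\,\partial W)}{W}.
\]
Since $k>0$, it follows that
\[
\partial\dbar W\ \ge\ W(t+2c^2)+2\re(\omega g\,\partial W)+\frac{|\partial W|^2}{W}.
\]
Finally substitute $\partial W=\partial\Phi+p$, and use
\[
|p|=W\sqrt t,\qquad\re(\omega gp)=c|p|,\qquad\partial\dbar v=-2c|p| .
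\]
After dropping the term $|\partial\Phi|^2/W$, a second square appears:
\[
\partial\dbar\Phi\ \ge\ 2W\big(\sqrt t+c\big)^2+2\re\Big(\Big(\omega g+\frac{\overline p}{W}\Big)\partial\Phi\Big).
\]
This is the required differential inequality.

At any point where $\Phi>0$ we have $W>v>0$, so $\nabla v\neq0$ nearby. By the strong maximum principle, the set where $\Phi$ attains a positive maximum is open. It is also closed, which proves the last assertion.
\end{proof}

To read off the boundary values of $\Phi$, put $T_0=\psi^2T=|\nabla\psi|^2-\lambda\psi^2$ and $Y=\psi\nabla R-R\nabla\psi$. Then $\Phi=(|Y|-R\sqrt{T_0})/(\psi\sqrt{T_0})$. Rationalizing the numerator gives
\begin{equation}\label{Phi}
\Phi=\frac{\psi|\nabla R|^2-2R\,\nabla R\cdot\nabla\psi+\lambda R^2\psi}{\sqrt{T_0}\,\big(|Y|+R\sqrt{T_0}\big)} .
\end{equation}
Thus (\ref{key}) is equivalent to $\Phi\le0$. Moreover, $\Phi$ extends continuously to any smooth part of the boundary on which $\psi=0$ and $R>0$, with
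\begin{equation}\label{bdry}
\Phi=-\,\partial_nR/\partial_n\psi .
\end{equation}
Here $\partial_n\psi<0$ by Hopf's lemma.

The last preliminary result treats the opposite sign of the spectral parameter.

\begin{proposition}\label{ahl}
Let $\Omega$ be a planar domain that carries a hyperbolic metric $\rho_\Omega|dz|$ of curvature $-1$. If $u>0$ and $\Delta u+\mu u=0$ in $\Omega$ with $\mu>0$, then
\begin{equation}\label{upper}
|\nabla\log u|^2+\frac\mu2\ \le\ \rho_\Omega^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $N=|\nabla u|^2+\frac\mu2u^2$, and let $A=\nabla^2u+\frac\mu2uI$ be the trace-free Hessian. Then
\[
\nabla N=2A\nabla u,\qquad\Delta N=2|A|^2-\mu|\nabla u|^2 ,
\]
where $|A|$ is the Hilbert--Schmidt norm. In two dimensions $A^2=\frac12|A|^2I$, so $|\nabla N|^2=2|A|^2|\nabla u|^2\le2|A|^2N$. Hence $\Delta\log N\ge-\mu$, and
\[
\Delta\log\frac{N}{u^2}\ \ge\ -\mu+2\big(\mu+|\nabla\log u|^2\big)=\frac{2N}{u^2}.
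\]
The smooth metric $u^{-1}\sqrt N\,|dz|$ thus has curvature at most $-1$. By Ahlfors' lemma \cite{Ah}, every such metric is bounded above by the hyperbolic metric.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{cond} and Corollary \ref{life}}

\noindent\textbf{Proof of Theorem \ref{main}.} We begin with smooth domains.
\bigskip

\noindent\textit{Case 1. The domain is bounded and smooth, and $\partial_nR+\alpha R=0$ with $\alpha\ge0$.}
\bigskip

By Proposition \ref{green}, $T>0$ in $D\setminus\{\xi\}$, so Theorem \ref{schwarz} applies there. On $\partial D$ we have $R>0$ and $\partial_nR\le0$. Hence $\Phi\le0$ on $\partial D$, by (\ref{bdry}).

Near $\xi$ the difference $R-\psi$ is smooth, while $\psi\to\infty$ and $|\nabla\psi|/\psi\to\infty$. Therefore
\[
v\to1,\qquad|\nabla v|=O\big(|\nabla\psi|/\psi^2\big),\qquad\sqrt T\sim|\nabla\psi|/\psi ,
\]
and so $\Phi\to-1$ at $\xi$.

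If $\Phi$ were positive somewhere, it would attain a positive maximum in $D\setminus\{\xi\}$. It would then be a positive constant, which is impossible. Hence $\Phi\le0$, and this is (\ref{key}).
\bigskip

\noindent\textit{Case 2. The domain is arbitrary and the boundary condition is Neumann.}
\bigskip

Let $D_r$ be as in the proof of Proposition \ref{green}, and let $R^r$ and $\psi^r$ be the corresponding kernels. We know that $\psi^r\to\psi$. It remains to show that $R^r\to R$, with derivatives, locally uniformly in $D\setminus\{\xi\}$.

Let $\Gamma$ be the fundamental solution of $\lambda-\Delta$ in the plane with pole $\xi$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $\xi$. The function $J=\delta_\xi-(\lambda-\Delta)(\chi\Gamma)$ belongs to $C_c^\infty(D)$. For $r$ near $1$ we have $R^r=\chi\Gamma+w_r$, where $w_r\in H^1(D_r)$ satisfies
\begin{equation}\label{weak}
\int_{D_r}\big(\nabla w_r\cdot\nabla\phi+\lambda w_r\phi\big)=\int J\phi\qquad\text{for all }\phi\in H^1(D_r).
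\end{equation}
Taking $\phi=w_r$ bounds $\|w_r\|_{H^1(D_r)}$ independently of $r$. Extend $w_r$ and $\nabla w_r$ by zero. Along a subsequence they converge weakly in $L^2(D)$ to $w$ and $\nabla w$, for some $w\in H^1(D)$. Using restrictions of functions in $H^1(D)$ as test functions, we see that $w$ solves (\ref{weak}) on $D$. The solution is unique, so $R=\chi\Gamma+w$.

Interior elliptic estimates now give the required convergence. Since $R^r\ge\psi^r$, we have $R\ge\psi>0$, and (\ref{key}) passes to the limit.
\qed
\bigskip

\noindent\textbf{Proof of Theorem \ref{mixed}.}
By Proposition \ref{arc}, $\Phi$ is defined on $D\cup\gamma_2$. By (\ref{bdry}), it extends continuously to $\gamma_1$ and vanishes there.

Formula (\ref{Phi}) holds for $\Phi\circ f$ when $R$, $\psi$ and $\lambda$ are replaced by $\widetilde R$, $\widetilde\psi$ and $\lambda q$. By (\ref{ends}), the numerator tends to $0$ and the denominator tends to $2$ at the ends of the strip. Thus $\Phi$ tends to $0$ at the corners, if there are any.

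Suppose that $\Phi$ is positive somewhere. It then attains a positive maximum, and by Theorem \ref{schwarz} it does so at a point $z_0\in\gamma_2$. At this point $W>0$ and $\partial_n\Phi\ge0$.

We have $v\ge1$ in $D$ and $v=1$ on $\gamma_2$, so $\partial_nv=-|\nabla v|=-W\sqrt T$ at $z_0$. On $\gamma_2$ the equation $\Delta v+2b\cdot\nabla v=0$ becomes $v_{nn}=-(2\sqrt E+\kappa)v_n$. From this and (\ref{dnE}),
\[
\partial_n\log|\nabla v|=-2\sqrt E-\kappa,\qquad\partial_n\log\sqrt T=-\sqrt E-\frac{\kappa E}{T}.
\]
Therefore, at $z_0$,
\[
\partial_n\Phi=W\Big(\sqrt T-\sqrt E+\frac{\kappa\lambda}{T}\Big)<0,
\]
because $T<E$ and $\kappa\le0$. This contradiction proves (\ref{key}). In particular $P^z\{\tau>e_\lambda\}=1-R$ has no critical points in $D$.

The function $E^z\tau$ is bounded, since it is the mixed Green potential of $q$ in the strip. As $\lambda\downarrow0$, the quotient $(1-R)/\lambda$ increases to $E^z\tau$, and its Laplacian is $-R$. The convergence therefore holds in $C^1_{\rm loc}(D)$. Also $\psi$ converges in $C^1_{\rm loc}(D)$ to the harmonic measure $\psi_0$ of $\gamma_2$. Dividing (\ref{key}) by $\lambda$ and passing to the limit gives
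\[
\nabla(E^z\tau)\cdot\nabla\log\psi_0\le-\tfrac12 ,
\]
so $E^z\tau$ has no critical points either. Both functions are continuous on $\overline D$, positive in $D$, and zero on $\overline{\gamma_2}$. Their maximum points must therefore lie on $\gamma_1$.
\qed
\bigskip

\noindent\textbf{Proof of Theorem \ref{cond}.}
Let $\Omega=D\setminus\{\xi\}$, which is $D$ itself when $\xi$ is a prime end. In both cases $|\nabla\log h|=\rho_\Omega$. For $\xi\in D$ this was noted before Proposition \ref{green}. For a prime end, map $D$ onto the upper half-plane with $\xi$ going to $\infty$, so that $h$ becomes a multiple of $\im z$.

If $w=E^z_\xi[e^{\mu\tau}]$, the Markov property gives
\[
h(z)w(z)=h(z)+\mu\int_DG_0(z,\zeta)h(\zeta)w(\zeta)\,d\zeta .
\]
Hence $u=hw$ is a positive solution of $\Delta u+\mu u=0$ in $\Omega$. The same is true when $w=\varphi/h$. Proposition \ref{ahl} now gives
\[
|\nabla\log h+\nabla\log w|^2+\frac\mu2\le|\nabla\log h|^2 ,
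\]
which implies (ii).

Cranston and McConnell \cite{CM} proved that the mean lifetime of any $h$-process in a planar domain is at most a universal constant times the area. Applied in $\Omega$, this gives $M=\sup m<\infty$. The Markov property then gives $E^z_\xi[\tau^j]\le j!\,M^j$ for every $j$. Thus $w=E^z_\xi[e^{\mu\tau}]$ is bounded for small $\mu$, and $(w-1)/\mu\to m$ uniformly as $\mu\downarrow0$. Since $\Delta\big(h(w-1)/\mu\big)=-hw$, the convergence holds in $C^1_{\rm loc}(\Omega)$. Dividing (ii) by $\mu$ and letting $\mu\downarrow0$ proves (i).

If $\xi\in D$, then $\tau$ has density $p^D_t(z,\xi)/h(z)$, where $p^D_t$ is the Dirichlet heat kernel. Hence $E^z_\xi[e^{-\lambda\tau}]=G_\lambda(z,\xi)/h(z)$. At a critical point of this quotient we would have $|\nabla\log G_\lambda|=\rho_\Omega$, contrary to (\ref{lower}). This proves (iii).
\qed
\bigskip

Corollary \ref{life} follows at once. In a bounded smooth domain, the function
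\[
E^z_\xi\tau=\frac{1}{G_0(z,\xi)}\int_DG_0(z,\zeta)G_0(\zeta,\xi)\,d\zeta
\]
extends to a continuous symmetric function on $\overline D\times\overline D$ that vanishes on the diagonal. Its values for $\xi\in\partial D$ are the mean lifetimes of the process conditioned to exit at $\xi$ (see \cite{CZ}). If $(z,\xi)$ is a maximum point, then $z\ne\xi$, and Theorem \ref{cond}(i) shows that $z\notin D$. By symmetry $\xi\notin D$. \qed
\bigskip

We close with three remarks. First, among bounded smooth domains, (\ref{key}) characterizes the simply connected ones. If $D$ has a hole, the Poincar\'e--Hopf theorem forces $G_\lambda(\cdot,\xi)$ to have a critical point, and (\ref{key}) fails there.

Second, the constant $1/2$ in (\ref{upper}) is sharp, even for ground states of convex domains. Let $\Omega$ be the unit sector of angle $\pi/\nu$ with $\nu>1$. Its ground state is $u=J_\nu(\sqrt\mu\,r)\sin\nu\vartheta$. Along the bisector, as $r\to0$,
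\[
|\nabla\log u|^2=\frac{\nu^2}{r^2}-\frac{\nu\mu}{\nu+1}+O(r^2),\qquad\rho_\Omega^2=\frac{\nu^2}{r^2}+O(r^{2\nu-2}).
\]
The difference $\rho_\Omega^2-|\nabla\log u|^2$ tends to $\nu\mu/(\nu+1)$, which approaches $\mu/2$ as $\nu\downarrow1$.

Third, we do not know whether $P^z\{\tau>t\}$ is free of critical points for each fixed $t$ under the hypothesis of Theorem \ref{mixed}. The comparison function $\psi$ depends on $\lambda$, so (\ref{key}) cannot simply be inverted as a Laplace transform. A parabolic counterpart of Theorem \ref{schwarz} would be the natural way to settle this.

\end{document}
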